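# Bounded sets in median graphs have finitely many centres: a short proof of the characterisation of Property FW

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cornulier's ten equivalent characterisations of Property FW for topological groups. The hard step is the Gerasimov–Roller theorem: a group acting on a median graph with a bounded orbit has a finite orbit. We deduce it from a stronger statement that involves no group: a bounded set in a median graph has only finitely many circumcentres. This follows in two paragraphs from the definition of a median graph, without hyperplanes, Hilbert spaces or group theory.

## 1. Introduction

### 1.1. The theorem

Graphs are nonempty and connected, are identified with their vertex sets, and need not be locally finite. Put
$$[x,y]=\{z: d(x,z)+d(z,y)=d(x,y)\}.$$
A graph is *median* if $[x,y]\cap[y,z]\cap[z,x]$ is always a single vertex $m(x,y,z)$. Cube complexes are nonempty and may be infinite-dimensional.

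Let $G$ be a topological group. A *$G$-set* is a set $X$ on which $G$ acts with open point stabilisers. Likewise, an action on a graph or cube complex is continuous when its vertex stabilisers are open. For $M\subseteq X$ put $\ell_M(g)=|M\triangle gM|$. The subset $M$ is

- *commensurated* if $\ell_M$ takes finite values;
- *admissible* if it is commensurated and its stabiliser is open;
- *transfixed* if $M\triangle N$ is finite for some $G$-invariant $N\subseteq X$.

The functions $\ell_M$ with $M$ admissible are called *cardinal definite*. We write $\mathbf ZX=\ell^2(X,\mathbf Z)$ for the discrete group of finitely supported functions $X\to\mathbf Z$.

Let $G$ act continuously on a topological space $Y$. A *walling* of $Y$ is a family $(W_x)_{x\in X}$ of clopen subsets, indexed by a $G$-set, such that $gW_x=W_{gx}$ and the number $d_W(y,y')$ of indices $x$ for which $W_x$ separates $y$ from $y'$ is always finite.

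**Theorem 1** (Cornulier [6, Introduction and Proposition 7.9.3]). *For a topological group $G$, the following are equivalent.*

- **(i)** *$G$ has Property FW: every admissible subset of a $G$-set is transfixed.*
- **(ii)** *Every cardinal definite function on $G$ is bounded.*
- **(iii)** *Every continuous cellular action on a CAT(0) cube complex has bounded orbits, for the $\ell^1$-metric or equivalently the $\ell^2$-metric.*
- **(iv)** *Every continuous cellular action on a CAT(0) cube complex has a fixed point.*
- **(v)** *Every continuous action on a median graph has bounded orbits.*
- **(vi)** *Every continuous action on a median graph has a finite orbit.*
- **(vii)** *(When $G$ is endowed with a compact generating set.) No Schreier graph $G/H$, with $H$ open, contains an infinite and coinfinite subset with finite boundary [and open stabiliser].*
- **(viii)** *For every walling of a $G$-space $Y$ and every $y\in Y$ [such that $g\mapsto d_W(y,gy)$ is continuous], the orbit $Gy$ is $d_W$-bounded.*
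- **(ix)** *Every continuous isometric action on a space $\ell^2(X,\mathbf Z)$, or equivalently on $\ell^2(X,\mathbf R)$ preserving the integral points, has bounded orbits.*
- **(x)** *$H^1(G,\mathbf ZX)=0$ for every $G$-set $X$, where cocycles are continuous.*

*If $G$ is a Baire group, for example discrete, locally compact or Polish, the two bracketed clauses can be deleted.*

Without its bracket, (vii) says that every Schreier graph has at most one end. The brackets do not appear in [6]. Deleting them only strengthens (vii) and (viii), so the unbracketed conditions imply FW for every $G$. The converse is false for general topological groups (Example 8), so the brackets are a necessary correction.

### 1.2. Previous proofs

Most of Theorem 1 is translation between languages. The substance is the passage from boundedness to an invariant object, in (i), (iv), (vi) and (x). For subsets this is a theorem of Brailovsky, Pasechnik and Praeger [4]. For median graphs it is due to Gerasimov [10] for finitely generated groups, and to Roller [15, Theorem 11.9] in general; see also [8, Theorem 2.115]. The two shortest proofs I know are the following.

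1. **Hilbert space and back.** Use hyperplanes to embed the complex equivariantly in a Hilbert space. Obtain a fixed point there from the centre lemma, and then return from the completion to the complex. Niblo and Roller [14] do this for the infinite cube, and Genevois [9] sketches the general case.

2. **Descent** [6, §7.7]. Develop hyperplanes, and derive the theorem of [4] from the Hilbert space centre lemma. Then use B. H. Neumann's lemma on coverings by cosets to eliminate, one at a time, the infinite orbits of halfspaces that cut a vertex orbit.

### 1.3. What is new

Let $O$ be a nonempty bounded set of vertices. Its *radius* is the least integer $r$ such that $O$ lies in a ball of radius $r$. Its *centres* are the vertices $c$ with $d(c,o)\le r$ for all $o\in O$.

**Theorem 2.** *A nonempty bounded subset of a median graph has finitely many centres.*

The centres of a bounded orbit form a nonempty invariant set. So Theorem 2 immediately gives the Gerasimov–Roller theorem: **a group acting on a median graph with a bounded orbit has a finite orbit.**

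Theorem 2, which I have not found in the literature, and its use here are the main contribution. Its proof (Section 2) replaces the hyperplane theory, the Hilbert space fixed point, and the return or descent step in the arguments above. The theorem of [4] becomes a consequence instead of an ingredient. Section 5 adds the correction mentioned above. It also replaces the two automatic continuity results of [6, §4.3] by one short argument valid for all Baire groups.

Two earlier ideas lie behind Theorem 2. Bader, Gelander and Monod [1] show that a bounded set in $L^1$ has a weakly compact set of centres, and then apply the Ryll-Nardzewski theorem. Our branching step is a median version of the search tree of Gramm, Niedermeier and Rossmanith [11] for the Closest String problem.

Section 3 proves from scratch the two classical facts needed for the translations. Section 4 carries out the translations, using the same standard constructions as [6]. Only one result is quoted. It is also quoted in [6], involves no group, and is used only to pass from cube complexes to graphs in (iii) and (iv).

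**Dictionary** ([5, Theorem 6.1], [10], [15, Theorem 10.3]; see [12] for the CAT(0) condition in infinite dimension). *The 1-skeleton of a CAT(0) cube complex is a median graph, and each of its subgraphs isomorphic to $\{0,1\}^n$ is the 1-skeleton of a unique cube of the complex.*

## 2. Finitely many centres

Let $V$ be a median graph. The definition of the median gives
$$2\,d(a,m(a,b,o))=d(a,b)+d(a,o)-d(b,o).$$
Since distances are integers, we obtain:

**(Q)** If $a\ne b$ have a common neighbour and $d(a,o)=d(b,o)$, then $d(a,b)=2$, and $m(a,b,o)$ is a common neighbour of $a$ and $b$ that is one step closer to $o$.

Let $N(v,o)$ be the set of neighbours of $v$ that are closer to $o$ than $v$ is.

**Lemma 3.** $|N(v,o)|\le d(v,o)$.

*Proof.* We use induction on $d(v,o)$, the case $v=o$ being trivial. Fix $a\in N(v,o)$. By (Q), $b\mapsto m(a,b,o)$ maps $N(v,o)\setminus\{a\}$ into $N(a,o)$. This map is injective: if $b\neq b'$ had the same image $w$, then $v$ and $w$ would be two distinct medians of $a,b,b'$. Hence $|N(v,o)|\le 1+d(a,o)=d(v,o)$. ∎

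**Proof of Theorem 2.** Let $O$ have radius $r$. For each vertex $v$ choose $v^*\in O$ with $d(v,v^*)\ge r$, and draw an arrow from $v$ to each vertex of the finite set $N(v,v^*)$.

Let $c$ be a centre and let $v\ne c$. The median $m=m(v,v^*,c)$ differs from $v$, since otherwise
$$d(c,v^*)=d(c,v)+d(v,v^*)>r.$$
The first step of a geodesic from $v$ to $m$ leads closer to both $v^*$ and $c$. So some arrow at $v$ leads closer to $c$.

Starting from a fixed $o\in O$, we can therefore reach every centre by following at most $r$ arrows. Only finitely many vertices can be reached in this way. ∎

## 3. Halfspaces and cubes

This section is classical. Lemma 4 belongs to the theory of Djoković and Mulder [7, 13]. Lemma 5 is the fixed cube theorem of Bandelt and van de Vel [3], proved by the majority argument (see [2, 9, 15]).

Let $(x,y)$ be a directed edge of a median graph $V$. For every $z$ we have $m(x,y,z)\in\{x,y\}$, so $d(z,x)-d(z,y)=\pm1$. The *halfspace*
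$$h(x,y)=\{z:d(z,x)<d(z,y)\}$$
therefore has complement $h(y,x)$. A directed edge $(u,v)$ *leaves* a set $h$ if $u\in h$ and $v\notin h$. A set is *convex* if it contains $[a,b]$ whenever it contains $a$ and $b$.

**Lemma 4.** *Each directed edge leaves exactly one halfspace. Halfspaces are convex, and exactly $d(a,b)$ of them contain $a$ but not $b$.*

*Proof.* Suppose $(u,v)$ leaves $h(x,y)$, and put $n=d(u,x)$. The triangle inequality gives $d(v,y)=n$ and $d(u,y)=d(v,x)=n+1$. We prove $h(u,v)=h(x,y)$ by induction on $n$. For $n=0$ the two edges coincide.

Let $n=1$. If $z\in h(x,y)\setminus h(u,v)$, then
$$d(z,x)+1=d(z,y)\le d(z,v)+1=d(z,u)\le d(z,x)+1.$$
Equality holds throughout, so $x$ and $v$ are distinct medians of $z,y,u$, which is impossible. The reverse inclusion follows by exchanging the two edges.

Let $n\ge2$ and pick $u'\in N(u,x)$. Then $d(u',y)=n=d(v,y)$ and $u'\neq v$. By (Q), $u'$ and $v$ have a common neighbour $v'$ with $d(v',y)=n-1$. Since $d(v',x)\ge d(v,x)-1=n$, the edge $(u',v')$ leaves $h(x,y)$. By induction $h(u',v')=h(x,y)$, and the case $n=1$ then gives $h(u,v)=h(u',v')$.

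Now let $a=v_0,\dots,v_k=b$ be a geodesic. A halfspace that contains $a$ but not the whole geodesic is left by some $(v_i,v_{i+1})$, so it equals $h(v_i,v_{i+1})$. That halfspace meets the geodesic in exactly $\{v_0,\dots,v_i\}$. Both remaining assertions follow. ∎

**Lemma 5.** *A group acting on a median graph with a finite orbit preserves a subgraph isomorphic to $\{0,1\}^n$ for some $n\ge 0$.*

*Proof.* We use the Helly property: finitely many pairwise intersecting convex sets have a common point. Indeed, given at least three sets, choose by induction a point $p_i$ lying in all of them except possibly the $i$-th, for $i=1,2,3$. Each set contains two of these points, hence contains $m(p_1,p_2,p_3)$.

Say that a halfspace *cuts* a set if both it and its complement meet that set. Let $F$ be a finite orbit. By Lemma 4, only finitely many halfspaces cut $F$. The set of vertices lying in every halfspace that contains $F$ is convex and invariant. It is also finite, since any two of its points are separated by a halfspace that cuts $F$. We may therefore choose a minimal nonempty finite invariant convex set $Q$.

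The sets $h\cap Q$ with more than $|Q|/2$ elements pairwise intersect. By the Helly property and minimality, they all equal $Q$. So every halfspace that cuts $Q$ contains exactly half of $Q$.

Let $\{h_i,h_i^c\}$, $1\le i\le n$, be the complementary pairs that cut $Q$. Different pairs give different partitions of $Q$, because $Q$ is connected and an edge leaves only one halfspace. Two halves of $Q$ meet unless they are complementary. By the Helly property, any choice of one halfspace from each pair therefore has a common point in $Q$. So the map $q\mapsto(\mathbf 1_{h_i}(q))_i$ from $Q$ to $\{0,1\}^n$ is onto, and it is isometric by Lemma 4. ∎

## 4. Proof of Theorem 1

Join two points of $\mathbf ZX$ when their $\ell^2$-distance is $1$. The graph metric is then the $\ell^1$-metric. This graph is median, with medians taken coordinatewise.

Let $X$ be a $G$-set. A continuous cocycle $b:G\to\mathbf ZX$ defines an affine action
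$$g*f=gf+b(g),\qquad\text{where }(gf)(x)=f(g^{-1}x).$$
Every finitely supported $f$ has open stabiliser, since this stabiliser contains $b^{-1}(0)\cap\bigcap_{f(x)\neq0}G_x$. An admissible set $M\subseteq X$ gives the continuous cocycle
$$b_M(g)=\mathbf 1_{gM}-\mathbf 1_M,\qquad\text{with }\|b_M(g)\|_2^2=\ell_M(g).$$

### The main cycle

**(i)⇒(ii).** If $N$ is invariant, then $\ell_M\le2|M\triangle N|$.

**(ii)⇒(v).** The halfspaces form a $G$-set, because the stabiliser of $h(x,y)$ contains $G_x\cap G_y$. Let $M$ be the set of halfspaces containing a vertex $v$. Its stabiliser contains $G_v$, and $\ell_M(g)=2d(v,gv)$ by Lemma 4. So $M$ is admissible and $Gv$ is bounded.

**(v)⇒(vi).** By Theorem 2, the centres of an orbit form a nonempty finite invariant set.

**(vi)⇒(x).** Let $b$ be a continuous cocycle. Its affine action on the median graph $\mathbf ZX$ has a finite orbit. The action commutes with pointwise minima, so the minimum $f$ of that orbit is fixed. Thus $b(g)=f-gf$.

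**(x)⇒(i).** Let $M$ be admissible, and write $b_M(g)=f-gf$ with $f\in\mathbf ZX$. Then $\mathbf 1_M+f$ is invariant. The set where it equals $1$ is invariant, and agrees with $M$ outside the finite support of $f$.

### Cube complexes and integral Hilbert spaces

**(vi)⇒(iv)⇒(iii).** By the Dictionary and Lemma 5, $G$ preserves a cube, so it fixes the midpoint of that cube. An action with a fixed point has bounded orbits in either metric.

**(v)⇒(ix).** Isometries of $\ell^2(X,\mathbf Z)$ are automorphisms of the median graph $\mathbf ZX$, and $\|\cdot\|_2\le\|\cdot\|_1$. For an action on $\ell^2(X,\mathbf R)$, restrict to the integral points.

**(iii)⇒(ii) and (ix)⇒(ii).** Let $K$ be the space of finitely supported real functions on $X$, divided into unit cubes with vertex set $\mathbf ZX$. Any three points lie in a finite-dimensional coordinate subspace. So the Euclidean length metric of $K$ is given by $\|\cdot\|_2$, and $K$ is a CAT(0) cube complex.

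For admissible $M\subseteq X$, the cocycle $b_M$ defines isometric actions on $\mathbf ZX\subseteq K\subseteq\ell^2(X,\mathbf R)$, and the action on $K$ is cellular. These actions are continuous, because the points with open stabiliser are dense. Either version of (iii) or (ix) bounds $\|g*0\|_2^2=\ell_M(g)$.

### Wallings

**(ii)⇒(viii).** Put $M=\{x:y\in W_x\}$. Then $gM=\{x:gy\in W_x\}$, so $d_W(y,gy)=\ell_M(g)$. If this integer-valued function is continuous, its zero set is open. Then $M$ is admissible and $\ell_M$ is bounded.

**(viii)⇒(ii).** For a commensurated $M\subseteq X$, take $Y=G$ and
$$W_x=\{g:x\in gM\}.\tag{1}$$
Each $W_x$ is a union of right cosets of $G_x$, hence clopen. We have $gW_x=W_{gx}$ and $d_W(g,g')=|gM\triangle g'M|$, so this is a walling. If $M$ is admissible, then $d_W(1,g)=\ell_M(g)$ is continuous, and hence bounded.

### Schreier graphs

Let $S$ be a compact generating set, which we may take to be symmetric. The Schreier graph of an orbit has edges $\{x,sx\}$ for $s\in S$. It is locally finite, because $Sx$ is compact and discrete.

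**(i)⇒(vii).** If $M\subseteq G/H$ has finite boundary, then $\ell_M$ is finite on $S$, and hence on $G$ by subadditivity. If $M$ also has open stabiliser, it is transfixed. By transitivity it is then finite or cofinite.

**(vii)⇒(i).** Let $M\subseteq X$ be admissible. By compactness there are only finitely many sets $sM$ with $s\in S$, so $B=\bigcup_{s\in S}(M\triangle sM)$ is finite. It contains both ends of every edge leaving $M$. If an orbit $Z$ misses $B$, then $M\cap Z$ is $\emptyset$ or $Z$. In each of the finitely many other orbits, $M\cap Z$ has finite boundary and open stabiliser, so it is finite or cofinite in $Z$. Hence $M$ is transfixed.

This proves the equivalence of (i)–(x). ∎

## 5. The bracketed clauses

**Lemma 6.** *If $G$ is a Baire group, every commensurated subset $M$ of a $G$-set has open stabiliser.*

*Proof.* Put $D(g)=M\triangle gM$. For each $x$, the set $\{g:x\in D(g)\}$ is open, being a union of right cosets of $G_x$. So the sets $\{g:|D(g)|\le n\}$ are closed, and one of them has nonempty interior $U$.

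Choose $g\in U$ with $|D(g)|$ maximal. The elements $g'\in U$ with $D(g')\supseteq D(g)$ form a neighbourhood of $g$. By maximality they satisfy $D(g')=D(g)$, that is, $g'M=gM$. So the stabiliser of $M$ has nonempty interior, and is therefore open. ∎

**Corollary 7.** *For Baire groups, the brackets in Theorem 1 can be deleted.*

*Proof.* They were used only in (i)⇒(vii) and (ii)⇒(viii), to ensure that a commensurated set has open stabiliser. ∎

This completes the proof of Theorem 1. Finally, we show that the brackets cannot be deleted in general. The example is a finitely generated version of one used in [6, §4.1] to show that automatic continuity can fail.

**Example 8.** Let $G$ be the group of permutations of $\mathbf Z$ generated by $t:n\mapsto n+1$ and the transposition $(0\;1)$. Give it the topology of pointwise convergence.

This group has Property FW. Indeed, the stabiliser of an admissible set $M$ contains the pointwise stabiliser $U$ of some finite $F\subset\mathbf Z$. Since $G$ contains all finitely supported permutations, the double coset $UgU$ is determined by $\{(a,b)\in F^2:ga=b\}$. So there are finitely many double cosets. The function $\ell_M$ is constant on each of them, and is therefore bounded.

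However, $G$ is finitely generated, the stabiliser $G_0$ is open, and the Schreier graph $G/G_0=\mathbf Z$ has two ends. Also, the walling (1) associated with the commensurated set $\mathbf N\subset\mathbf Z$ satisfies $d_W(1,t^n)=|n|$. So both (vii) and (viii) fail without their brackets.

## References

1. U. Bader, T. Gelander, N. Monod, *A fixed point theorem for $L^1$ spaces*, Invent. Math. 189 (2012), 143–148.
2. H.-J. Bandelt, J.-P. Barthélemy, *Medians in median graphs*, Discrete Appl. Math. 8 (1984), 131–142.
3. H.-J. Bandelt, M. van de Vel, *A fixed cube theorem for median graphs*, Discrete Math. 67 (1987), 129–137.
4. L. Brailovsky, D. Pasechnik, C. Praeger, *Subsets close to invariant subsets for group actions*, Proc. Amer. Math. Soc. 123 (1995), 2283–2295.
5. V. Chepoi, *Graphs of some CAT(0) complexes*, Adv. in Appl. Math. 24 (2000), 125–179.
6. Y. Cornulier, *Group actions with commensurated subsets, wallings and cubings*, arXiv:1302.5982, version dated August 25, 2015.
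7. D. Ž. Djoković, *Distance-preserving subgraphs of hypercubes*, J. Combin. Theory Ser. B 14 (1973), 263–267.
8. A. Genevois, *Cubical-like geometry of quasi-median graphs and applications to geometric group theory*, arXiv:1712.01618.
9. A. Genevois, *Why CAT(0) cube complexes should be replaced with median graphs*, arXiv:2309.02070.
10. V. Gerasimov, *Fixed-point-free actions on cubings*, Siberian Adv. Math. 8 (1998), no. 3, 36–58.
11. J. Gramm, R. Niedermeier, P. Rossmanith, *Fixed-parameter algorithms for Closest String and related problems*, Algorithmica 37 (2003), 25–42.
12. I. Leary, *A metric Kan–Thurston theorem*, J. Topol. 6 (2013), 251–284.
13. H. M. Mulder, *The interval function of a graph*, Mathematical Centre Tracts 132, Amsterdam, 1980.
14. G. Niblo, M. Roller, *Groups acting on cubes and Kazhdan's property (T)*, Proc. Amer. Math. Soc. 126 (1998), 693–699.
15. M. Roller, *Poc sets, median algebras and group actions*, Habilitationsschrift, Regensburg, 1998; arXiv:1607.07747.
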